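# Parabolic isometries and the translation spectrum of the ray graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mapping class group of the plane minus a Cantor set contains parabolic isometries of the ray graph, with any prescribed irrational rotation number. We also prove that every nonnegative real number is the translation length of a mapping class on this graph. Both results hold for the loop graph of every surface that has an isolated puncture and a clopen Cantor set of planar ends. Parabolics also exist on the flute surface and on the once-punctured Loch Ness monster.

## 1. Introduction

Let $\Sigma$ be a connected oriented surface of infinite type with an isolated puncture $p$. A *loop* is an essential simple proper arc with both ends at $p$. A *ray* is a simple proper arc from $p$ to another end. The *loop graph*, or relative arc graph, has isotopy classes of loops as vertices, with edges for disjointness. We write $d$ for its metric. When $\Sigma$ is the plane minus a Cantor set and $p=\infty$, the same definition with rays gives Calegari's *ray graph* [Ca].

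These graphs are Gromov hyperbolic [Ba, AFP], and they play the role of the curve graph for the group $\operatorname{Map}(\Sigma,p)$ of mapping classes fixing $p$. The *translation length* of $f$ is
$$\tau(f)=\lim_{n\to\infty} d(\alpha,f^n\alpha)/n .$$
The class $f$ is *elliptic* if its orbits are bounded, *loxodromic* if $\tau(f)>0$, and *parabolic* otherwise. It also acts on the circle of geodesic rays leaving $p$, so it has a *rotation number* [BW].

On the curve graph of a finite-type surface there are no parabolics [MM], and all translation lengths are rational [Bo]. We show that both statements fail for the ray graph.

### Previous results

Loxodromics of infinite type were constructed by Bavard [Ba], Morales–Valdez [MV], Abbott–Miller–Patel [AMP] and Patel–Taylor [PT]; see also Abbott–Pham [AP]. Bavard–Walker [BW] proved that loxodromics have rational rotation number.

Fanoni–Hensel [FH] constructed a parabolic on a different graph, the nonseparating curve graph of an infinite-type surface of genus one. That graph is empty for planar surfaces.

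Bavard–Calegari–Walker [BCW] bounded translation length on the ray graph above by the entropy of any smooth representative divided by $\log 2$. Fanoni–Hensel–Le Roux [FHL] proved rationality on finite-type nonseparating curve graphs. Torus homeomorphisms can have irrational translation length on the fine curve graph [BHMMW, FHL]. This follows by continuity along paths of homeomorphisms, which are not available in a totally disconnected mapping class group.

To our knowledge, neither a parabolic nor an irrational translation length was known on the ray graph or on any loop graph.

### New results

A *Cantor disc* is a closed disc with a Cantor set removed from its interior. We consider two classes of surfaces.

**Type I.** Start with the plane punctured at $p$. Replace each disc in an infinite, locally finite family of disjoint discs by a copy of a fixed surface $\Sigma_0$ that has one boundary circle and is not a disc. Examples include the flute, the once-punctured Loch Ness monster and the once-punctured blooming Cantor tree.

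**Type II.** The surface contains a Cantor disc as a closed subsurface. Examples include all punctured finite-type surfaces minus a Cantor set.

**Theorem A.** *Let $\Sigma$ be of type I or II, and let $\theta$ be irrational. Some $f\in\operatorname{Map}(\Sigma,p)$ with rotation number $\theta$ acts parabolically on the loop graph. More precisely, there are a loop $\alpha$ and positive integers $N_k$ with $N_{k+1}\ge 2N_k$ such that*
$$2k-1\le d(\alpha,f^n\alpha)\le 2k+1\qquad\text{whenever } 2N_{k-1}<|n|\le 2N_k. \tag{1}$$
*The $N_k$ can be chosen to grow as fast as desired. If $\theta$ is badly approximable, one can instead arrange that $d(\alpha,f^n\alpha)=2\log_2\log|n|+O(1)$.*

**Theorem B.** *If $\Sigma$ is of type II, then the set of translation lengths of $\operatorname{Map}(\Sigma,p)$ on the loop graph is $[0,\infty)$.*

**Corollary C.** *The mapping class group of the plane minus a Cantor set contains parabolic isometries of the ray graph, and its set of translation lengths on that graph is $[0,\infty)$.*

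Surfaces outside these two classes, such as the biinfinite flute, are not treated here.

### Method

The main idea comes from [AMP], which develops [Ba]. There, arcs are coded by their passages over and under a shifted row of punctures. An arc with "highways" past $p$ forces the beginning of every disjoint arc. Consequently an integer-valued "starts like" function is Lipschitz.

For Theorem A we use a "starts like" relation with two parameters, a level and a position, which detects a horoball instead of an axis. The map is a limit of partial rotations, in the spirit of Anosov–Katok [AK]. Irrational rotations were also used to construct rays in [CR].

For Theorem B we use a real-valued "starts like" function, read from the first saddle connection of an arc. The punctures are given by Sturmian sequences [MH], placed using homoclinic series as in [SV].

## 2. Two lemmas on loops and rays

The first lemma is a version of Bavard's comparison of loops and rays [Ba].

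**Lemma 1.** *(a) Suppose that consecutive terms of $\alpha,r_0,\dots,r_n,\alpha'$ are disjoint, where $\alpha,\alpha'$ are loops and each $r_i$ is a ray ending in a Cantor disc. Then $d(\alpha,\alpha')\le n+2$.*

*(b) On the plane minus a Cantor set, let $r,r'$ be rays disjoint from loops $\alpha,\alpha'$ respectively. Then their distance in the ray graph is at most $d(\alpha,\alpha')+2$.*

*Proof.* (a) Choose disjoint Cantor discs around the distinct endpoints of the rays. Take each so small that it misses $\alpha$, $\alpha'$ and all the rays with other endpoints. Stop each $r_i$ when it first reaches its disc; we may assume that the stopping points are distinct. Prolong the stopped rays disjointly inside the discs to disjoint smaller Cantor discs, one for each ray. Replace $r_i$ by the loop that follows the prolonged ray, goes around its small disc and returns. Consecutive loops are disjoint.

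(b) Take a shortest path from $r$ to $r'$ in the graph of all loops and rays. If it contains a loop, the two neighbours of that loop lie on the same side of it, since otherwise the path could be shortened. Replace the loop by a ray on the other side, and repeat. ∎

Thus orbit distances in the ray graph and the loop graph differ by a bounded amount. Corollary C therefore follows from the two theorems.

**Lemma 2.** *Let $Y\subset\Sigma$ be an essential finite-type subsurface containing a neighbourhood of $p$, and regard its interior as a punctured surface. Let $\alpha,\alpha'$ be oriented loops in $Y$ with $d(\alpha,\alpha')\le m$, where $m\ge1$. Then there are essential simple arcs $a_0=\alpha,a_1,\dots,a_m=\alpha'$ in this punctured surface, all starting at $p$, with consecutive arcs disjoint.*

*Proof.* Realize a path of length $m$, allowing parallel copies, so that consecutive loops are disjoint and the first and last lie in $Y$. This can be done using geodesic representatives and an isotopy of $Y$. Orient the loops and stop each at its first meeting with $\partial Y$, if there is one. A stopped arc joins distinct punctures, so it is essential. ∎

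## 3. Parabolic isometries

### 3.1. Parameters

Let $\Lambda=\mathbb Z+\theta\mathbb Z$, and define the *index* by $\operatorname{ind}(m+j\theta)=j$. The set
$$\Lambda(N)=\{x\in\Lambda:|\operatorname{ind}x|\le N\}$$
is discrete and $\mathbb Z$-periodic.

Put $N_0=1$. Given $N_k$, make the following choices.

1. Choose $C_k>0$ so that $P_k=\{x\in\Lambda:|\operatorname{ind}x|\le C_kx\}$ contains every positive element of $\Lambda(2N_k)$.
2. Choose an integer $L_k>2C_k$. Let $c_k\in(1,2)$ be the element of index $L_k$.
3. Choose any integer $N_{k+1}>N_k+L_k$.

The set $P_k$ is closed under addition, and $c_k\notin P_k$. The set
$$O_k=P_k\cap[0,c_k)$$
is finite and contains $0$ and $1$. Its elements have indices of absolute value less than $L_k$.

Since $C_k>2N_k$, we have $N_{k+1}\ge2N_k$. Writing $B_k=L_0+\dots+L_{k-1}$, we also have
$$N_k> B_k+k. \tag{2}$$

### 3.2. Spirals

Let $\mathbb D$ be the disc obtained from $(\mathbb R/\mathbb Z)\times[0,1]$ by collapsing the bottom circle to a point $p$. Let $\rho(x,y)=(x+\theta,y)$. For $j\in\mathbb Z$ put
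$$z_j=(j\theta,\tfrac12),\qquad \ell_j=\{j\theta\}\times[0,\tfrac12],\qquad \mu_j=\{j\theta\}\times[\tfrac12,1].$$
In the strip $\mathbb R\times[0,1]$, the lifts of $z_j$ and $\mu_j$ are written $z(x)$ and $\mu(x)$, where the abscissa $x\in\Lambda$ has index $j$.

For a finite interval $J\subset\mathbb Z$, define a graph according to the type of $\Sigma$:
$$G(J)=\bigcup_{j\in J}\ell_j\quad\text{(type I)},\qquad G(J)=\partial\mathbb D\cup\bigcup_{j\in J}(\ell_j\cup\mu_j)\quad\text{(type II)}.$$

*Level $k$* is a copy $\mathbb D_k$ of $\mathbb D$ with marked points $p$ and $z_j$, $|j|\le N_k$. Let $W_k$, $W_k^-$, $W_k^+$ be closed regular neighbourhoods of
$$G([-N_k,N_k]),\qquad G([-N_k,N_k-1]),\qquad G([-N_k+1,N_k]),$$
respectively. Choose them so that $W_k^\pm\subset W_k$ and $\rho(W_k^-)=W_k^+$, and so that each contains only the marked points of its graph. Isotopies below are relative to the marked points.

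**Lemma 3.** *There is an orientation-preserving embedding $\iota$ of $W_k$ into the interior, relative to $\mathbb D_{k+1}$, of $W_{k+1}^-\cap W_{k+1}^+$, with the following properties.*

*(a) It sends $p$ to $p$ and $z_j$ to $z_{j+L_k}$, and its image contains no other marked point. In type II it sends $\partial\mathbb D_k$ to $\partial\mathbb D_{k+1}$.*

*(b) For a small $\eta>0$, the lifts of $\iota(\ell_j)$ are graphs $s_x$ of functions on $[x-\eta,x+c_k]$, where $\operatorname{ind}x=j$. The "spiral" $s_x$ runs from the bottom of the strip to $z(x+c_k)$. It passes over the marked points with abscissa in $x+O_k$, and under all other marked points along the way.*

*(c) The embeddings $\rho\circ\iota$ and $\iota\circ\rho$ of $W_k^-$ into $W_{k+1}^+$ are isotopic.*

*Proof.* Drop the subscript from $P_k,O_k,c_k,L_k$. Take $\eta$ smaller than every gap in $\Lambda(N_{k+1})$. Inside the interior of $W_{k+1}^-\cap W_{k+1}^+$, choose a neighbourhood $E$ of $\bigcup_{|j|<N_{k+1}}\ell_j$ that is the region under the graph of a positive continuous function. Every marked point that a spiral must pass over or end at lies in $E$.

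We want $s_x$ to lie strictly above $s_{x'}$ on their common domain whenever $x<x'$ in $\Lambda(N_k)$. This is compatible with (b). Indeed, suppose that $s_{x'}$ must pass over $z(w)$, where $w\le x+c$. Then
$$w-x=(w-x')+(x'-x)\in P.$$
Since $c\notin P$, this gives $w\in x+O$, so $s_x$ must also pass over $z(w)$. In particular, all later spirals pass under the endpoint of $s_x$. All earlier spirals end before that abscissa.

At each marked abscissa we can therefore choose the heights of the spirals inside $E$, decreasing in $x$, and in the required position relative to $\frac12$. Make these choices $\mathbb Z$-periodically. Start $s_x$ at $(x-\eta,0)$, and interpolate inside $E$, keeping the vertical order. The spirals project to simple arcs that meet only at $p$, in the same cyclic order as the $\ell_j$.

In type II, also send $\mu_j$ to $\mu_{j+L}$ and rotate the boundary by $c$. No spiral crosses these $\mu_{j+L}$, by the observation about endpoints. We have embedded the graph while preserving the cyclic orders at its vertices. Thickening it gives $\iota$, with properties (a) and (b).

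For (c), let $-N_k\le\operatorname{ind}x<N_k$. The arcs $\rho(s_x)$ and $s_{x+\theta}$ are graphs over the same interval and have the same endpoints. They pass over the same marked points. For the marked points of index $-N_{k+1}$, this holds because $E\cup\rho E\subset W^+_{k+1}$ misses them, so both arcs pass under them.

The two families also have the same vertical order. Hence the vertical straight-line homotopy between them is an isotopy of embedded graphs, and it moves points only within $E\cup\rho E$. In type II the two maps already agree on the rest of the graph. Uniqueness of regular neighbourhoods gives (c). ∎

### 3.3. The surface and the map

Use Lemma 3 to regard the $W_k$ as nested, and put $W=\bigcup_kW_k$.

We construct homeomorphisms $f_k\colon W_k^-\to W_k^+$, each isotopic to the level $k$ rotation and each extending its predecessor. Take $f_0=\rho$. Given $f_k$, Lemma 3(c) and isotopy extension let us isotope the level $k+1$ rotation, within $W_{k+1}^+$, so that it agrees with $f_k$ on $W_k^-$. This defines $f_{k+1}$.

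Both the $W_k^-$ and the $W_k^+$ exhaust $W$, so the $f_k$ define a homeomorphism $f$ of $W$. It fixes $p$ and shifts the other marked points along one bi-infinite orbit.

The marked points form a closed discrete set. After an isotopy, $f$ permutes a locally finite family of disjoint small discs around the marked points other than $p$. Replace these discs by copies of $\Sigma_0$ in type I, and by Cantor discs in type II. Extend $f$ over the inserted pieces, and delete $p$.

In type I, $W$ is a union of discs, each in the interior of the next. So $W$ is a plane, and the resulting surface is $\Sigma$.

In type II, the resulting surface is planar and has one boundary circle. Every component of $W\setminus W_k$ contains a marked point, because $z(x)$ lies between $s_x$ and the next spiral. So no end other than $p$ is isolated. By the classification of surfaces, we have obtained a Cantor disc punctured at $p$. The surface $\Sigma$ contains such a subsurface, namely a neighbourhood of a Cantor disc together with an arc to $p$. Isotope $f$ to be the identity on the boundary, and extend it by the identity.

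In both cases we obtain $f\in\operatorname{Map}(\Sigma,p)$.

### 3.4. The upper bound and the rotation number

For $|j|\le N_k$, let $\alpha_j^k$ be the loop that follows the level $k$ arc $\ell_j$, goes around the piece inserted at $z_j$, and returns. Put $\alpha=\alpha_0^0$.

For fixed $k$ these loops are pairwise disjoint, and $f\alpha_j^k=\alpha_{j+1}^k$ for $j<N_k$. Hence
$$d(\alpha_0^k,f^n\alpha_0^k)\le1\qquad\text{for }|n|\le2N_k.$$

The integers in the domain of $s_0$ are $0$ and $1$, and $s_0$ passes over both $z(0)$ and $z(1)$. So its projection meets the level $k+1$ arc $\ell_0$ only at $p$. Thus $\alpha_0^k$ and $\alpha_0^{k+1}$ are disjoint, which gives $d(\alpha,\alpha_0^k)\le k$. Therefore
$$|n|\le2N_k\quad\Longrightarrow\quad d(\alpha,f^n\alpha)\le2k+1. \tag{3}$$

The loops $\alpha_j^k$ leave $p$ in the cyclic order of the points $j\theta$. So on the circle of rays, $f$ has arbitrarily long orbit segments ordered as for the rotation by $\theta$. Its rotation number is therefore $\theta$, with the circle oriented by increasing abscissa.

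### 3.5. Codes and highways

Fix a level $M$. Let $Y$ be a disc neighbourhood of $\bigcup_{|j|\le N_M}\ell_j$, with $p$ and the inserted pieces removed. Identify its interior with the interior of $\mathbb D_M$ minus the marked points. Give this punctured sphere a finite-area hyperbolic metric in which the $\mu_j$ are geodesics.

Let $a$ be an essential arc starting at $p$. Lift its geodesic representative to the strip. Record a letter $e_x$ when it crosses $\mu(x)$ from left to right, and $e_x^{-1}$ when it crosses from right to left. This gives a reduced word, a *code* of $a$. Changing the lift adds the same integer to all subscripts.

By Lemma 3(b), the inclusion of level $k$ in level $k+1$ acts on the codes of loops by the substitution
$$e_x\longmapsto \Big(\prod_{y\in O_k}e_{x+y}\Big)\,e_{x+c_k}\,\Big(\prod_{y\in O_k}e_{x+y}\Big)^{-1}.$$
Here and below, products are in increasing order of $y$.

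For $x\in\Lambda$, put $w_x^M=e_x$ and let $u_x^M$ be the empty word. For $k<M$ define
$$u_x^k=\Big(\prod_{y\in O_k}w_{x+y}^{k+1}\Big)\,u_{x+c_k}^{k+1},\qquad w_x^k=u_x^k\;e_{x+c_k+\dots+c_{M-1}}\;(u_x^k)^{-1}. \tag{4}$$
Then $w_x^k$ is the image of the level $k$ letter $e_x$ under the successive substitutions.

For $k<M$, the word $u_x^k$ begins with $e_x$, since $0\in O_k$. Consequently $w_x^k$ begins with $e_x$ and ends with $e_x^{-1}$.

The words in (4) are reduced. For $k=M-1$ this holds because $c_k\notin O_k$. For smaller $k$ it follows by downward induction, since each new junction has the form $e_{x'}^{-1}e_{x''}$ with $x'\ne x''$.

For $k<M$, say that $a$ *starts like $(k,j)$* if some code of $a$ begins with $u_x^k$, where $\operatorname{ind}x=j$. The first letter of the code shows that $a$ determines $j$.

**Lemma 4 (highways).** *Suppose that $a$ starts like $(k,j)$, where $k+1<M$. Let $b$ be an essential simple arc starting at $p$ and disjoint from $a$. Then $b$ starts like $(k+1,j')$ for some $j'$ with $|j'-j|\le L_k$.*

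*Proof.* Work in the upper half-plane, with a lift of $p$ at $\infty$. Cut along all lifts of the $\mu_i$, and let $\Omega$ be the region adjacent to $\infty$. It is a copy of the strip slit along the $\mu(x)$. Its sides correspond to the letters $e_x,e_x^{-1}$, and they occur in the order of $x$.

A nonempty reduced word $u$ describes a sequence of crossings starting from $\Omega$. Let $I(u)\subset\mathbb R$ be the open interval behind the last geodesic crossed. A geodesic from $\infty$ has a code beginning with $u$ exactly when it ends in $I(u)$.

Suppose that a code of $a$ begins with $u_x^k$. List $(x+O_k)\cup\{x+c_k\}$ as $y_0<\dots<y_r$. Put $u_i=u_{y_i}^{k+1}$ and $I_i=I(u_i)$. Since $I_i\subset I(e_{y_i})$, the intervals $I_0,\dots,I_r$ are disjoint and occur in this order.

By (4), the code of $a$ contains $u_i^{-1}u_{i+1}$ for every $i<r$. Hence some lift of $a$ passes through $\Omega$ with one endpoint in $I_i$ and the other in $I_{i+1}$. A lift of $b$ from $\infty$ cannot cross it. So no such lift ends in the closed gap between $I_i$ and $I_{i+1}$.

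Both $x$ and $x+1$ occur among the $y_i$. The intervals and the gaps therefore cover a fundamental domain for the stabilizer of $\infty$. Some lift of $b$ from $\infty$ must then end in one of the $I_i$. Take $j'=\operatorname{ind}y_i$. ∎

### 3.6. Proof of Theorem A

Suppose that $d(\alpha,f^n\alpha)\le2k$, and take $M>\max(k,|n|)$.

The loop $\alpha$ has code $w_0^0$, whose letters have indices of absolute value at most $B_M$. If a loop in $Y$ has no letter of index $N_M$ in its code, then it can be isotoped into $W_M^-$. In that case $f$ adds $\theta$ to all its subscripts. The analogous statement holds for $f^{-1}$. By (2), it follows that $f^n\alpha$ lies in $Y$ and has code $w_{n\theta}^0$.

Thus $\alpha$ starts like $(0,0)$ and $f^n\alpha$ starts like $(0,n)$, with either orientation. If $k=0$, this forces $n=0$. Otherwise, take arcs $a_0,\dots,a_{2k}$ from Lemma 2, and apply Lemma 4 $k$ times from each end. The middle arc $a_k$ starts like $(k,j)$ and like $(k,j')$, where
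$$|j|\le B_k,\qquad |j'-n|\le B_k.$$
Since $j=j'$, we get $|n|\le 2B_k$. Hence
$$d(\alpha,f^n\alpha)\le2k\quad\Longrightarrow\quad|n|\le2N_k. \tag{5}$$

Together, (3) and (5) give (1). The orbit is unbounded, and $d(\alpha,f^n\alpha)=O(\log|n|)$ because $N_k\ge2^k$. So $f$ is parabolic.

No upper bound was imposed on $N_{k+1}$, so the sequence can grow as fast as desired. If $\theta$ is badly approximable, the positive elements of $\Lambda(2N)$ are bounded below by a constant times $1/N$. We may then take $C_k,L_k=O(N_k^2)$ and $N_{k+1}=\kappa N_k^2$ for a large constant integer $\kappa$. This makes $\log N_k$ comparable to $2^k$, and (1) gives the last assertion. ∎

## 4. Every real number is a translation length

Fix a real number $\beta\ge20$. We construct $f$ with $\tau(f)=1/\beta$. This proves Theorem B: given $t>0$, choose an integer $m\ge20t$ and put $\beta=m/t$. Then $\tau(f^m)=t$.

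### 4.1. A flat sphere

Let $\lambda=3+2\sqrt2$, and define
$$\Gamma=\{(m+n\sqrt2,\,-m+n\sqrt2):m,n\in\mathbb Z\},\qquad \omega=(1,-1),$$
$$A(x,y)=(\lambda x,\lambda^{-1}y),\qquad h(x,y)=|xy|.$$
We use the following elementary facts.

- The lattice $\Gamma$ has covolume $2\sqrt2$, and $h\ge1$ on $\Gamma\setminus\{0\}$.
- Its only points in $(-\sqrt2,\sqrt2)^2$ are $0$ and $\pm\omega$.
- The map $A$ preserves $\Gamma$ and $h$. It fixes $\frac12\Gamma/\Gamma$ pointwise, because $\lambda\equiv1\pmod{2\mathbb Z[\sqrt2]}$.

The quotient $Q=(\mathbb R^2/\Gamma)/\pm1$ is a flat sphere with four cone points, all fixed by $A$. Call the image of the origin $p$, and the others $q_1,q_2,q_3$.

### 4.2. A Sturmian set of punctures

Let $\mathcal S$ be the set of bi-infinite sequences $\mathbf n=(n_j)$ of one of the forms
$$n_j=\lfloor s+j\beta\rfloor\qquad\text{or}\qquad n_j=\lceil s+j\beta\rceil-1,\qquad s\in\mathbb R.$$
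It is closed under pointwise limits, under adding an integer to all terms, and under the shift $(T\mathbf n)_j=n_{j+1}$ and its inverse. Consecutive terms differ by a number in $(\beta-1,\beta+1)$.

Define a phase and a vector by
$$\xi(\mathbf n)=\sup_j\,(n_j-j\beta),\qquad v(\mathbf n)=\Big(\sum_{j\le0}\lambda^{n_j},\ \sum_{j\ge1}\lambda^{-n_j}\Big).$$
Directly from the definitions,
$$\begin{aligned} v(T\mathbf n)&=v(\mathbf n)+A^{n_1}\omega, &\qquad \xi(T\mathbf n)&=\xi(\mathbf n)+\beta,\\ v(\mathbf n+1)&=Av(\mathbf n), & \xi(\mathbf n+1)&=\xi(\mathbf n)+1.\end{aligned} \tag{6}$$
Writing $v(\mathbf n)=(x,y)$, we also have
$$\xi(\mathbf n)-1\le n_j-j\beta\le\xi(\mathbf n),\qquad x\lambda^{-n_0},\ y\lambda^{n_1}\in[1,1.01]. \tag{7}$$
In particular,
$$\lambda^{-\beta-1}\le h(v(\mathbf n))<\tfrac14. \tag{8}$$

**Lemma 5.** *If $\xi(\mathbf n')>\xi(\mathbf n)$, then $v(\mathbf n')$ has strictly larger first coordinate and strictly smaller second coordinate than $v(\mathbf n)$.*

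*Proof.* By (7), $n_j'>n_j-1$, so $n_j'\ge n_j$ for all $j$. The supremum defining $\xi(\mathbf n')$ is approached both as $j\to+\infty$ and as $j\to-\infty$. This follows from periodicity if $\beta$ is rational, and from density of $j\beta$ modulo $1$ otherwise. Hence $n'_j>n_j$ for some positive $j$ and some negative $j$. ∎

Let $K$ be the image of $v(\mathcal S)$ in $Q$. By (6) it is $A$-invariant, and it is already the image of the compact set
$$\mathcal S_0=\{\mathbf n\in\mathcal S:n_0\le0<n_1\}.$$
Since $v$ is continuous, $K$ is compact. By (8) it contains no cone point.

On $\mathcal S_0$ the parameter $s$ is bounded, so the block $(n_j)_{|j|\le m}$ takes $O(m)$ values. Thus $K$ is covered by $O(m)$ sets of diameter $O(\lambda^{-m})$, and it is totally disconnected.

If $\beta$ is rational, $K$ is finite. If $\beta$ is irrational, every sequence in $\mathcal S$ is a limit of sequences with different phases. Lemma 5 then shows that $K$ has no isolated points, so it is a Cantor set.

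Put $\Sigma'=Q\setminus(K\cup\{p,q_1,q_2,q_3\})$. Blow up each $q_i$ to its circle of directions. Glue in Cantor discs at $q_1$ and $q_2$. At $q_3$, glue in a copy of $\Sigma$ with a punctured-disc neighbourhood of its puncture $p$ removed. If $K$ is finite, glue in Cantor discs at its points in the same way.

The result is $\Sigma$ with an additional Cantor set removed from a disc. Since $\Sigma$ is of type II, this is homeomorphic to $\Sigma$ by a homeomorphism respecting $p$. The map $A|_{\Sigma'}$ extends over the circles and the glued pieces. This defines $f\in\operatorname{Map}(\Sigma,p)$.

### 4.3. The upper bound

Project the segment from $0$ to $v(\mathbf n)$ to $Q$, and stop at its first meeting with $K$. Call the result $r(\mathbf n)$. By (8), $sv(\mathbf n)\notin\Gamma$ for $0<|s|\le2$. So $r(\mathbf n)$ is simple and meets no cone point after leaving $p$. When $K$ is finite, we prolong these arcs into the inserted Cantor discs as needed.

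*The rays $r(\mathbf n)$ and $r(T\mathbf n)$ are disjoint.* After applying a power of $A$, assume that $n_1=0$. Then
$$v=v(\mathbf n)\in(0,0.01)\times[1,1.01],\qquad v'=v(T\mathbf n)\in[1,1.01]\times(0,0.01).$$
A common point gives $sv\pm s'v'\in\Gamma$ with $s,s'\in[0,1]$. This vector lies in $(-\sqrt2,\sqrt2)^2$, so it equals $0$ or $\pm\omega=\pm(v'-v)$. Linear independence forces $s=s'=0$ or $s=s'=1$. Thus only endpoints can be shared.

*If $n_0=n_0'$, then $r(\mathbf n)$ and $r(\mathbf n')$ are disjoint or equal.* After applying a power of $A$, assume that $n_0=n'_0=-3$. Both vectors then lie in $(0,0.01)^2$, so both arcs are radial segments in a cone neighbourhood of $p$.

Now take $n_j=\lfloor j\beta\rfloor$, and fix a polygonal loop $\alpha\subset\Sigma'$ disjoint from $r(\mathbf n)$. For $j\geq1$ and $k=n_j$, consecutive terms of
$$\alpha,\ r(\mathbf n),\ r(T\mathbf n),\ \dots,\ r(T^j\mathbf n),\ r(\mathbf n+k),\ f^k\alpha$$
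can be realized disjointly. Lemma 1(a) gives $d(\alpha,f^{\lfloor j\beta\rfloor}\alpha)\le j+3$. Hence
$$\tau(f)\le1/\beta. \tag{9}$$

### 4.4. A real-valued "starts like" function

Let $V$ be the set of nonzero vectors that project into $K\cup\{p,q_1,q_2,q_3\}$. Call $v\in V$ *special* if $v=\pm v(\mathbf n)$ for some $\mathbf n\in\mathcal S$.

**Lemma 6.** *If $v\in V$ is not special, then $h(v)\ge10^{-3}$.*

*Proof.* Suppose that $h(v)<10^{-3}$. Then $v\notin\frac12\Gamma$. After applying a power of $A$, both coordinates of $v$ have absolute value at most $\sqrt{10^{-3}\lambda}<0.1$.

Up to sign, $v=v(\mathbf n)+\gamma$ with $\mathbf n\in\mathcal S_0$ and $\gamma\in\Gamma$. By (7), $v(\mathbf n)\in(0,1.01]\times(0,0.18]$. So $h(\gamma)\le1.11\cdot0.28<1$. Hence $\gamma=0$ and $v$ is special. ∎

Together with (8), this gives $h\ge\lambda^{-\beta-1}$ on all of $V$. For $v=(x,y)\in V$ define
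$$t(v)=\tfrac12\log_\lambda|x/y|,\qquad \varphi(v)=\begin{cases}\xi(\mathbf n)+\beta/2&\text{if }v=\pm v(\mathbf n),\\ t(v)&\text{if $v$ is not special.}\end{cases}$$
Lemma 5 shows that $\varphi$ is well defined. By (6) and (7),
$$\varphi(Av)=\varphi(v)+1,\qquad|\varphi(v)-t(v)|\le2. \tag{10}$$

Call $v,v'\in V$ *compatible* if they are parallel, or if the parallelogram
$$\{sv+s'v':|s|,|s'|<1\}$$
contains no nonzero point of $\Gamma$.

**Lemma 7.** *If $v,v'$ are compatible, then $|\varphi(v)-\varphi(v')|\le\beta$.*

*Proof.* Write $v=(x,y)$ and $v'=(x',y')$.

First suppose that one of the vectors is not special. Since $\lambda^4>10^3$, Lemma 6 gives $h(v)h(v')\ge\lambda^{-\beta-5}$. Put $\Delta=|t(v)-t(v')|$. By Minkowski's convex body theorem,
$$2\sqrt2\ \ge\ |xy'-x'y|\ \ge\ \sqrt{h(v)h(v')}\,(\lambda^\Delta-\lambda^{-\Delta}).$$
Hence
$$\lambda^\Delta\le1+2\sqrt2\,\lambda^{(\beta+5)/2}\le\lambda^{(\beta+7)/2}.$$
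By (10), $|\varphi(v)-\varphi(v')|\le(\beta+7)/2+4\le\beta$.

Now suppose that both vectors are special. Changing signs, write $v=v(\mathbf n)$ and $v'=v(\mathbf n')$. If the conclusion fails, we may assume that
$$\xi(\mathbf n')>\xi(\mathbf n)+\beta=\xi(T\mathbf n).$$
Apply a power of $A$ to arrange $n_1=0$. Then $v(T\mathbf n)=(x+1,y-1)$, so Lemma 5 gives
$$x'>x+1,\qquad y'<y-1.$$
All four coordinates are positive. Thus $D=x'y-xy'>0$, and
$$\omega=\frac{x+y}{D}\,v'-\frac{x'+y'}{D}\,v.$$
Both fractions lie in $(0,1)$, because
$$D-(x+y)=y(x'-1)-x(y'+1)>0,$$
$$D-(x'+y')=x'(y-1)-y'(x+1)>0.$$
This contradicts compatibility. ∎

### 4.5. The lower bound

We recall the standard facts about straightening arcs in a flat surface; see [MT, §2]. Let $F\subset Q$ be a finite set containing the four cone points. The metric completion of the universal cover of $Q\setminus F$ is CAT(0). Each essential arc in $Q\setminus F$ therefore has a unique flat geodesic representative, which minimizes length.

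This representative is a concatenation of *saddle connections*, which are straight segments meeting $F$ exactly at their endpoints. It is characterized by making angles at least $\pi$ in the cover, so straightening commutes with affine maps.

The representatives of disjoint arcs do not cross transversely outside $F$. Indeed, at such a crossing two lifts would meet exactly once, by uniqueness of geodesics, so their endpoints would be linked.

Fix $k\ge1$, and put $m=d(\alpha,f^k\alpha)+1$. Cover $K\cup\{q_1,q_2,q_3\}$ by the interiors of finitely many disjoint closed discs that miss $\alpha\cup A^k\alpha\cup\{p\}$. Arrange that each disc meets this set and that the $q_i$ lie in different discs. Choose one point of the set in each disc, including all the $q_i$. Let $F$ consist of these points and $p$.

The complement of the discs and $p$ is the interior of a finite-type subsurface of $\Sigma$, and we identify it with $Q\setminus F$. Lemma 2 gives arcs
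$$a_0=\alpha,\ a_1,\ \dots,\ a_m=A^k\alpha$$
in $Q\setminus F$, all starting at $p$, with consecutive arcs disjoint. The first saddle connection of $a_i$ is the image of a segment from $0$ to some $v_i\in V$.

The vectors $v_i$ and $v_{i+1}$ are compatible. Otherwise they are independent, and there is a nonzero lattice point $sv_i+s'v_{i+1}$ with $|s|,|s'|<1$. If $s$ or $s'$ is zero, one of the saddle connections contains $p$ in its interior. If neither is zero, the two saddle connections cross transversely at interior points. Both are impossible. Lemma 7 therefore gives
$$\varphi(v_m)-\varphi(v_0)\le m\beta. \tag{11}$$

Let $R$ be the flat length of $\alpha$. Then $|v_0|\le R$. The vector $A^{-k}v_m$ gives the first saddle connection of $\alpha$ relative to $A^{-k}F$, so also $|A^{-k}v_m|\le R$.

Since $h\ge\lambda^{-\beta-1}$ on $V$, the function $|\varphi|$ is bounded on $\{v\in V:|v|\le R\}$ by a constant $B$ independent of $k$. By (10) and (11),
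$$k-2B\le\beta\,\big(d(\alpha,f^k\alpha)+1\big).$$
Letting $k\to\infty$ gives $\tau(f)\ge1/\beta$. With (9), this proves that $\tau(f)=1/\beta$, and Theorem B follows. ∎
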